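\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\WF}{{\rm WF}^{\rm geo}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\angb}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Theta representations of odd spin covers]{Global wavefront sets of theta representations of odd spin covers}
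\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $n$-fold cover of the split group $\Spin_{2r+1}$ over a number field, we determine the largest nilpotent orbit that supports a Fourier coefficient of the residual theta representation, for all $n$ and $r$. It is the orbit given by the local formula of Gao--Tsai. In particular, the theta representation is globally generic if and only if $n\geq 2r+1$. We also show that every nonzero value, residue or derivative of a genuine Borel Eisenstein series is globally generic, provided that its parameter avoids finitely many hyperplanes which do not depend on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field containing the $n$-th roots of unity, with ring of adeles $\A$. Let $G$ be a split semisimple group over $F$, and let
$$1\longrightarrow \mu_n \longrightarrow \ol{G} \longrightarrow G(\A)\longrightarrow 1$$
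be a Brylinski--Deligne cover. The Fourier coefficients of a genuine automorphic representation $\pi$ of $\ol G$ are indexed by nilpotent orbits. We write $\WF(\pi)$ for the set of maximal geometric orbits that support a nonzero coefficient. A basic problem is to find this set for a theta representation $\Theta$, the multiple residue of a Borel Eisenstein series. Its answer is the starting point for the liftings and descents built from $\Theta$, see \cite{BFG03, FG18, FG20}.

The local problem is understood. Gao and Tsai \cite{GT22} conjectured a formula for the wavefront set of a $p$-adic theta representation, and Karasiewicz--Okada--Wang \cite{KOW} proved it for large $p$. This bounds $\WF(\Theta)$ from above, and one expects the bound to be attained. The required nonvanishing does not follow from local results, since a global coefficient may vanish even when the local models exist at almost all places. Holomorphic Siegel cusp forms give the familiar examples.

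For covers of general linear groups, the global problem was solved by Cai \cite{Cai19}, following Kazhdan--Patterson \cite{KP84}. For odd degree covers of symplectic groups, the expected answer is a conjecture of Friedberg--Ginzburg, who proved it in a number of cases \cite{FG17, FG20}. For groups of type $B_r$, the case $n=2$ is due to Bump--Friedberg--Ginzburg \cite{BFG03}, and the case $(r,n)=(3,4)$ to Friedberg--Ginzburg \cite[Proposition 3]{FG18}; here $n$ is normalized as in \S\ref{SS:cov}. As far as we know, these are the only nontrivial covers with $r\geq 3$ for which the global orbit has been determined.

\subsection{Main results}
We solve the problem in type $B_r$, for every rank and every degree. Let $G=\Spin_{2r+1}$, and let $n'$ be the largest odd integer not exceeding $n$. Write
$$2r+1=2kn+d, \qquad 1\leq d\leq 2n-1,$$
and consider the partition
\begin{equation}\label{E:p}
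\mfr{p}_{r,n}:=
\begin{cases}
(n^{2k},\, d) & \text{ if } d\leq n,\\
(n^{2k},\, n',\, d-n'-1,\, 1) & \text{ if } d>n.
\end{cases}
\end{equation}
It is the $B$-collapse of $(n^a,c)$, where $2r+1=an+c$ with $0\leq c<n$. Thus it is the largest orthogonal partition of $2r+1$ with no part exceeding $n$.

\begin{thm}[Theorem \ref{T:main}]\label{T:01}
Let $\Theta$ be a residual theta representation of the $n$-fold cover of $\Spin_{2r+1}$. Then
$$\WF(\Theta)=\{\mfr{p}_{r,n}\}.$$
In particular, $\Theta$ is globally generic if and only if $n\geq 2r+1$.
\end{thm}

Here generic means that the Whittaker coefficient is nonzero for some nondegenerate character. More generally, we determine the geometric orbit and not the set of its rational forms that occur.

The generic case of Theorem \ref{T:01} is an instance of a statement about all Borel Eisenstein series. On a cover, the Whittaker coefficients of these series are multiple Dirichlet series which in general have no Euler product. Their nonvanishing at a prescribed point therefore cannot be read off from local formulas.

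\begin{thm}[cf. Theorem \ref{T:Eis}]\label{T:02}
Let $\phi\neq 0$ be a value, residue or derivative at $\lambda$ of a genuine Borel Eisenstein series on the $n$-fold cover of $\Spin_{2r+1}$, formed with unitary inducing data. Assume that
$$\angb{{\rm Re}\,\lambda}{\alpha^\vee}\neq 1 \quad\text{ for every root } \alpha.$$
Then $\phi$ has a nonzero Whittaker coefficient.
\end{thm}

The proofs are by induction on the rank. If a Bessel coefficient of an automorphic form is the deepest nonzero one, then its constant term is computed by the constant term of the form, with the normalized exponent raised by $1/2$. We show that the raised exponent is incompatible with automorphy on the stabilizer. In the generic case the stabilizer is ${\rm O}(1,1)$, and its Weyl element gives the contradiction. For the orbits $(n',b,1)$, which are distinguished when $1<b<n'$, we raise the exponent twice. We then obtain an automorphic function on a cover of $\SL_2$ whose constant term has a single positive exponent, and the theory of Eisenstein series excludes this.

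Several tools come from earlier work. Root exchange and the formula for constant terms of Bessel coefficients are due to Ginzburg--Rallis--Soudry \cite[Chapter 7]{GRS11}; we reprove the cases we need by deforming a grading, as in Gomez--Gourevitch--Sahi \cite{GGS17}. Descents of theta representations were first studied in \cite{FG18}. The use of an $\SL_2$ in the stabilizer to raise an orbit is found in \cite{GRS03, JLS16, GGS21}. Those arguments use its nonconstant Fourier coefficients, whereas we use its constant term. The passage to a Levi subgroup is the global form of a local argument in \cite{GLT25}.

\section{Preliminaries}

\subsection{Covering groups}\label{SS:cov}
Let $V$ be a split quadratic space over $F$ of dimension $2r+1$. We write it as the orthogonal sum of a line and hyperbolic planes $\langle e_i,e_i^*\rangle$ for $1\leq i\leq r$. Let $G=\Spin(V)$, with the corresponding maximal torus $T$, Borel subgroup $B$, simple roots $\Delta$ and Weyl group $W$. In the usual coordinates $\lambda=(\lambda_1,\dots,\lambda_r)$, the numbers $\angb{\lambda}{\alpha^\vee}$ are $\pm\lambda_i\pm\lambda_j$ for long roots $\alpha$ and $\pm2\lambda_i$ for short roots. The half sum of positive roots has first coordinate $\rho_1=(\dim V-2)/2$. By convention $\Spin_1$ is the trivial group.

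Let $\ol G$ be the $n$-fold cover of $G(\A)$ attached by \cite{BD01} to the quadratic form $Q$ with $Q(\alpha^\vee)=1$ for long $\alpha$. Then $Q(\alpha^\vee)=2$ for short $\alpha$. Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. We fix an embedding $\mu_n\hookrightarrow\C^\times$, which defines genuine functions. Any other Brylinski--Deligne cover of $G$ reduces to one of these after changing $n$ and the embedding.

The cover splits uniquely over $G(F)$ and canonically over unipotent subgroups, compatibly with conjugation. We use these splittings without mention. A bar over a subgroup of $G$ denotes the preimage of its adelic points.

Let $\R_+=\prod_{v\mid\infty}\R_{>0}\subset\A^\times$, and let $A\subset T(\A)$ be generated by the $\alpha^\vee(\R_+)$. It is a real vector group. Hence it lifts uniquely to $\ol G$, and the lift is central in $\ol T$. The action on $e_1,\dots,e_r$ identifies $A$ with $\R_+^r$, so a quasi-character $\mu$ of $A$ is a tuple $(\mu_1,\dots,\mu_r)$ of quasi-characters of $\R_+$. We write $a^\lambda=\prod_i|a_i|^{\lambda_i}$. For a standard parabolic subgroup $P$, let $A_P\subset A$ be the centralizer of its Levi subgroup.

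\subsection{Fourier coefficients}
An \emph{automorphic space} on $\ol G$ is a space $\pi$ of smooth genuine functions of uniform moderate growth on $G(F)\backslash\ol G$ which is stable under right translation. We denote by $\phi_P$ the constant term of $\phi\in\pi$ along $P$.

Fix a nontrivial character $\psi$ of $F\backslash\A$, and let $\kappa$ be the trace form on $\mfr g=\so(V)$. Let $f\in\mfr g(F)$ be nilpotent, and let $h$ be the neutral element of a rational $\mfr{sl}_2$-triple with $[h,f]=-2f$. Let $N=\exp\mfr g_{\geq2}$, for the grading by $h$, and put
$$\cF_f\phi(g)=\int_{N(F)\backslash N(\A)}\phi(ug)\,\psi(\kappa(f,\log u))^{-1}\,du.$$
Whether $\cF_f(\pi)$ vanishes depends only on the $G(F)$-orbit of $f$. We define $\WF(\pi)$ as the set of maximal elements among the Jordan types of those $f$ with $\cF_f(\pi)\neq0$. We call $\pi$ \emph{generic} if $\cF_f(\pi)\neq0$ for some regular nilpotent $f$. The same definitions apply to semisimple subgroups of $G$. On the trivial group, generic means nonzero.

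\begin{thm}[{\cite[Theorem C]{GGS17}}]\label{T:GGS}
Let $P$ be a standard parabolic subgroup with Levi subgroup $M$. Let $f\in\mfr m(F)$ be nilpotent and even in $\mfr m$, and let $\cF_f^M$ be its Fourier coefficient formed in $M$. If $\cF^M_f(\phi_P)\neq0$ for some $\phi\in\pi$, then $\cF_f(\pi)\neq0$.
\end{thm}

This is the cited theorem for the Whittaker pair $(h+Z,f)$, where $Z$ is central in $\mfr m$ and sufficiently dominant. For automorphic functions on covers, see \cite[\S 8]{GGS21} and \cite{GGKPS}.

\subsection{Exponents}
Write $L_a\phi(g)=\phi(ag)$. Let $\Sigma$ be a finite multiset of quasi-characters of $A$. We say that $\pi$ \emph{has exponents in $\Sigma$} if
\begin{equation}\label{E:exp}
\prod_{\mu\in\Sigma}\big(L_a-a^\rho\mu(a)\big)\,\phi_P=0
\end{equation}
for all $\phi\in\pi$, all standard $P$ and all $a\in A_P$.

Suppose that $\phi$ is an automorphic form concentrated on $B$, meaning that its cuspidal components along all $P\neq B$ vanish. Then \eqref{E:exp} for $B$ implies \eqref{E:exp} for every $P$. Indeed, all cuspidal components of the left side vanish, so it is zero by \cite[I.3.7]{MW95}.

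Let $\nu$ be the weight with $n_\alpha\angb{\nu}{\alpha^\vee}=1$ for all $\alpha\in\Delta$. Thus $\nu_i=(r-i+\frac12)/n$ for odd $n$, and $\nu_i=(r-i+1)/n$ for even $n$. In both cases
\begin{equation}\label{E:nu1}
2\nu_1=\frac{\dim V-2+n-n'}{n}.
\end{equation}

\begin{dfn}
An automorphic space $\pi$ is \emph{pure} if its constant term along $B$ is nonzero and it has exponents in the single character $a\mapsto a^{-\nu}$.
\end{dfn}

We use the same terms for the simple factors of standard Levi subgroups, with $\nu$ restricted. On a factor $\SL_j$ the restriction is $\rho/n$. On a factor $\Spin_d$ it is the weight $\nu$ of that group.

\begin{lm}\label{L:Levi}
Let $P$ be a standard parabolic subgroup whose Levi subgroup has derived group $G_1\times G_2$. Let $P_2$ be the standard parabolic subgroup corresponding to $G_2$ alone. Let $\cF$ be a Fourier coefficient formed in $G_2$, and let $\pi_1$ be the span of the functions
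$$x\mapsto \cF(\phi_P)(xg) \qquad (\phi\in\pi,\ g\in\ol G)$$
on $\ol G_1$. Then $\pi_1$ is an automorphic space, and the following hold.
\begin{enumerate}
\item[(i)] If $\pi$ has exponents in $\Sigma$, then $\pi_1$ has exponents in the restriction of $\Sigma$.
\item[(ii)] The Borel constant term of $\pi_1$ is nonzero if and only if $\cF(\phi_{P_2})\neq0$ for some $\phi\in\pi$.
\end{enumerate}
\end{lm}
\begin{proof}
The group $\ol G_1$ commutes with the unipotent subgroups of $G_2$, which gives the first claim. A standard parabolic subgroup $R_1$ of $G_1$ determines a standard parabolic subgroup $R$ with $P_2\subset R\subset P$. The constant term of $\cF(\phi_P)$ along $R_1$ is $\cF(\phi_R)$, and this gives (ii). Moreover $A_{R_1}\subset A_R$, and $\rho$ restricts to the half sum of positive roots of $G_1$. This gives (i).
\end{proof}

\subsection{Theta representations}
Let $\tau$ be an irreducible unitary genuine automorphic representation of $\ol T$. For each root $\alpha$, the standard lifts $\ol h_\alpha(x^{n_\alpha})$ of $\alpha^\vee(x^{n_\alpha})$ are central in $\ol T$ and act on $\tau$ by a Hecke character $\chi_\alpha(x)$. Let $E(\varphi,\lambda)$ be the Eisenstein series attached to a flat section $\varphi$ of the principal series $I(\tau,\lambda)$. It is concentrated on $B$, and its singularities are those of its constant term $\sum_{w}M(w,\lambda)\varphi$, see \cite[I.4.10, IV.1]{MW95}. By the Gindikin--Karpelevich formula \cite{Gao18}, on vectors unramified outside a large finite set $S$ of places,
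\begin{equation}\label{E:GK}
M(w,\lambda)=\prod_{\alpha>0,\ w\alpha<0}\frac{L^S(n_\alpha\angb{\lambda}{\alpha^\vee},\chi_\alpha)}{L^S(n_\alpha\angb{\lambda}{\alpha^\vee}+1,\chi_\alpha)}\cdot\bigotimes_{v\in S}M_v(w,\lambda).
\end{equation}
The local intertwining integrals $M_v(w,\lambda)$ converge and are nonzero when ${\rm Re}\,\lambda$ is strictly dominant.

Now take $\tau$ with all $\chi_\alpha$ trivial. Such $\tau$ arise from the distinguished characters of \cite{GG18}. The \emph{theta representation} $\Theta$ attached to $\tau$ is the automorphic space generated by the residues
$$\lim_{\lambda\to\nu}\ \prod_{\alpha\in\Delta}\big(n_\alpha\angb{\lambda}{\alpha^\vee}-1\big)\,E(\varphi,\lambda).$$

\begin{prop}\label{P:theta}
The space $\Theta$ is pure. If $\cF_f(\Theta)\neq0$, then the Jordan type of $f$ is at most $\mfr p_{r,n}$. In particular, it has no part exceeding $n$.
\end{prop}
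\begin{proof}
For a positive root $\alpha\notin\Delta$ one has $n_\alpha\angb{\nu}{\alpha^\vee}\geq2$. By \eqref{E:GK} the limit exists, only the longest element $w_0=-1$ contributes to its constant term, and this contribution is nonzero for some $\varphi$. The group $A$ acts trivially on $\tau$ because all $\chi_\alpha$ are trivial. Hence $\Theta$ is pure.

The constant term embeds the space of residues into the image of the residue of $M(w_0,\lambda)$. So at a finite place $v$, the space $\Theta$ is a sum of copies of the Langlands quotient $\Theta_v$ of $I(\tau_v,\nu)$. Choose $v$ of large residual characteristic with $\tau_v$ unramified. By \cite{KOW}, the geometric wavefront set of $\Theta_v$ is the covering Barbasch--Vogan dual of the regular orbit; see \cite[\S 5.1]{GLLS}. We only need the upper bound, which is also the Steinberg case of \cite[Theorem 1.1]{GW26}.

By the type $B$ formula for this duality (\cite{GLLS}, \cite[\S 2.8]{GW26}), the orbit is as follows. For even $n$ it is the $B$-collapse of $(n^a,c)$, where $2r+1=an+c$. For odd $n$ one writes $2r=an+c$, adds $1$ to the first part of $(n^a,c)$, and collapses. In both cases $0\leq c<n$ and the result is $\mfr p_{r,n}$.

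If $\cF_f(\Theta)\neq0$, then $\Theta_v$ has a nonzero generalized Whittaker model for $f$. By \cite{MW87, Pat15}, the element $f$ then lies in the closure of an orbit in the wavefront set of $\Theta_v$.
\end{proof}

\subsection{Root exchange}
The following is \cite[Lemma 7.1]{GRS11} in the form we need.

\begin{lm}\label{L:exch}
Let $\mfr u=\mfr c\oplus\mfr x\oplus\mfr y$ be the Lie algebra of a unipotent $F$-subgroup, with $[\mfr u,\mfr u]\subset\mfr c$. Let $\omega$ be a linear form on $\mfr u$ vanishing on $\mfr x$, $\mfr y$, $[\mfr u,\mfr c]$, $[\mfr x,\mfr x]$ and $[\mfr y,\mfr y]$. Assume that $\omega([x,y])$ is a perfect pairing of $\mfr x$ with $\mfr y$. Let $\phi^{\mfr x}$ and $\phi^{\mfr y}$ be the coefficients of $\phi$ along $\exp(\mfr c+\mfr x)$ and $\exp(\mfr c+\mfr y)$, for the character $\psi\circ\omega\circ\log$. Then
$$\phi^{\mfr y}(g)=\int_{\mfr y(\A)}\phi^{\mfr x}(\exp(y)g)\,dy,\qquad \phi^{\mfr x}(g)=\int_{\mfr x(\A)}\phi^{\mfr y}(\exp(x)g)\,dx.$$
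Both integrals converge absolutely and locally uniformly in $g$.
\end{lm}
\begin{proof}
Let $\phi^{\mfr c}$ be the coefficient along $\exp\mfr c$. The function $x\mapsto\phi^{\mfr c}(\exp(x)g)$ is smooth on $\mfr x(F)\backslash\mfr x(\A)$. Since the pairing is perfect, its Fourier coefficients are the numbers $\phi^{\mfr x}(\exp(\eta)g)$ with $\eta\in\mfr y(F)$. Hence
$$\phi^{\mfr c}(g)=\sum_{\eta\in\mfr y(F)}\phi^{\mfr x}(\exp(\eta)g),$$
absolutely and locally uniformly. Replace $g$ by $\exp(y)g$ and integrate over $\mfr y(F)\backslash\mfr y(\A)$. This gives the first formula, and the second follows by symmetry.
\end{proof}

\section{Bessel coefficients and their constant terms}\label{S:Bessel}

In this section $V$ may be replaced by any nondegenerate subspace, of odd or even dimension. We identify $\so(V)$ with $\wedge^2V$.

A \emph{block} of size $2\ell+1$ is a nondegenerate subspace $J\subset V$ of that dimension, together with a rational $\mfr{sl}_2$-triple in $\so(J)$ acting irreducibly on $J$. We write $f_J$ and $h_J$ for its lowering and neutral elements. The eigenlines of $h_J$ are denoted by $J_i$, where $i$ is even and $|i|\leq2\ell$. The \emph{Bessel coefficient} $\cB_J^V$ of size $2\ell+1$ is the coefficient $\cF_{f_J}$ formed in $\Spin(V)$. With $D=J^\perp$, its unipotent group has Lie algebra
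$$\so(J)_{>0}\oplus (J_{>0}\wedge D).$$
The function $\cB^V_J\phi$ is left invariant under the rational points of the centralizer of the triple, and in particular under $\Spin(D)(F)$. For $\ell=0$ we have $\cB_J^V\phi=\phi$.

\subsection{Composition of coefficients}
Let $D=\bigoplus_j D_j$ be a grading by even integers with $|j|\leq2\ell$, defined by an element of $\so(D)$. Let $f_D\in\so(D)_{-2}$, possibly zero. Denote by $\cF^D$ the coefficient along $\exp\so(D)_{>0}$ with character given by $f_D$. Denote by $\cF^V$ the coefficient along $\exp\so(V)_{>0}$, for the total grading of $J\oplus D$, with character given by $f_J+f_D$.

\begin{lm}\label{L:comp}
Put
$$Y=\bigoplus_{i\geq2,\ i+j\leq0}J_i\wedge D_j,\qquad X=\bigoplus_{i\leq0,\ i+j\geq2}J_i\wedge D_j.$$
Then
$$\cF^D\cB^V_J\phi(g)=\int_{Y(\A)}\cF^V\phi(yg)\,dy,\qquad \cF^V\phi(g)=\int_{X(\A)}\cF^D\cB^V_J\phi(xg)\,dx.$$
Here each integral is an iterated integral over the exponentials of the summands, suitably grouped and ordered.
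\end{lm}
\begin{proof}
For $0<z<1$ let
$$\mfr c_z=\so(J)_{>0}\oplus\so(D)_{>0}\oplus\bigoplus_{i+zj>1}J_i\wedge D_j.$$
Let $\mfr x_z$ and $\mfr y_z$ be the sums of the $J_i\wedge D_j$ on the line $i+zj=1$ with $j>0$ and $j<0$ respectively. No pair with $j=0$ lies on this line. We check that Lemma \ref{L:exch} applies to these spaces with $\omega=\kappa(f_J+f_D,\cdot)$, which is supported on $\so(J)_2\oplus\so(D)_2$.

Bracketing with $\so(J)_{>0}$ or $\so(D)_{>0}$ strictly increases $i+zj$. Next, suppose that $i+zj\geq1$ and $i'+zj'\geq1$. The bracket of $J_i\wedge D_j$ with $J_{i'}\wedge D_{j'}$ can have two components.
\begin{itemize}
\item If $i+i'=0$, it has a component in $\so(D)_{j+j'}$. Here $j+j'\geq2/z>2$, so $\omega$ kills it.
\item If $j+j'=0$, it has a component in $\so(J)_{i+i'}$. Here $i+i'\geq2$, with equality only when both pairs lie on the line.
\end{itemize}
This verifies all hypotheses except perfectness.

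The pairing of $J_i\wedge D_j$ with $J_{2-i}\wedge D_{-j}$ sends $(u\wedge w,u'\wedge w')$ to a nonzero constant times $(f_Ju,u')(w,w')$. If $i+zj=1$ and $|j|\leq2\ell$, then $2-2\ell\leq i\leq2\ell$. So $J_i$ and $J_{2-i}$ are nonzero and $f_JJ_i=J_{i-2}$. Hence the pairing is perfect.

There are finitely many $z$ with $\mfr x_z\neq0$. For $z'$ slightly below such a $z$ we have $\mfr c_{z'}=\mfr c_z+\mfr y_z$, and for $z'$ slightly above we have $\mfr c_{z'}=\mfr c_z+\mfr x_z$. For $z$ near $0$ the coefficient along $\mfr c_z$ is $\cF^D\cB_J^V$, and for $z$ near $1$ it is $\cF^V$. We now apply Lemma \ref{L:exch} at each critical value.
\end{proof}

\subsection{The shift of exponents}
Let $H=\langle e,e^*\rangle$ be a hyperbolic plane in $D$, and write $V=H\oplus V'$ and $D=H\oplus D'$. Denote by $\cC^V$ and $\cC^D$ the constant terms along $\exp(e\wedge V')$ and $\exp(e\wedge D')$. For $t\in\R_+$, let $a(t)$ be the canonical lift of the element which multiplies $e$ by $t$, multiplies $e^*$ by $t^{-1}$, and fixes $V'$.

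\begin{prop}\label{P:CT}
Let $J$ have size $2\ell+1$, and assume that all Bessel coefficients of size $2\ell+3$ vanish on $\pi$. Put $Y=J_{>0}\wedge e^*$ and $X=\bigoplus_{-2\ell<i\leq0}J_i\wedge e$. Then for $\phi\in\pi$,
\begin{equation}\label{E:CT}
\begin{aligned}
\cC^D\cB_J^V\phi(g)&=\int_{Y(\A)}\cB_J^{V'}\cC^V\phi(yg)\,dy,\\
\cB_J^{V'}\cC^V\phi(g)&=\int_{X(\A)}\cC^D\cB_J^V\phi(xg)\,dx.
\end{aligned}
\end{equation}
If $\mathcal I$ denotes the first integral operator, then
\begin{equation}\label{E:shift}
L_{a(t)}\circ\mathcal I=|t|^{-\ell}\,\mathcal I\circ L_{a(t)}.
\end{equation}
\end{prop}
\begin{proof}
Let $\Phi$ be the coefficient of $\phi$, with character given by $f_J$, along the group with Lie algebra
$$\so(J)_{>0}\oplus(J_{>0}\wedge D')\oplus(e\wedge D')\oplus(J_{>-2\ell}\wedge e).$$
We claim that \eqref{E:CT} holds with $\Phi$ in place of $\cB_J^{V'}\cC^V\phi$. For $\ell=0$ this is clear. For $\ell>0$ it is Lemma \ref{L:comp} with $f_D=0$, where $e$, $D'$ and $e^*$ have degrees $2\ell$, $0$ and $-2\ell$.

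Now expand $\Phi$ in a Fourier series along the line $J_{-2\ell}\wedge e$. The term for the trivial character is $\cB_J^{V'}\cC^V\phi$. A nontrivial character corresponds to an element $f_J+f'$ with $0\neq f'\in J_{2\ell}\wedge e^*$. This element is regular nilpotent in $\so(J\oplus H)$, with neutral element equal to $h_J$ on $J$ and to $2\ell+2$ on $e$. The corresponding term is exactly the Bessel coefficient of the block $J\oplus H$, so it vanishes. This proves \eqref{E:CT}.

Finally, $Y$ has dimension $\ell$, and $y\mapsto a(t)^{-1}ya(t)$ multiplies it by $t$. A change of variables gives \eqref{E:shift}.
\end{proof}

The spaces $X$ and $Y$ commute with $\Spin(D')$. Therefore both formulas in \eqref{E:CT} remain true after a Fourier coefficient formed in $\Spin(D')$ is applied to each of the two functions.

\section{Genericity}

\subsection{Type $B$}

\begin{prop}\label{P:B}
Let $\pi$ be an automorphic space on $\ol{\Spin}_{2r+1}$ with nonzero Borel constant term and with exponents in $\Sigma$. Assume that
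$$\mu_i\mu'_i\neq|\cdot|^{-1}\quad\text{ for all } \mu,\mu'\in\Sigma \text{ and } 1\leq i\leq r.$$
Then $\pi$ is generic.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $H=\langle e_1,e_1^*\rangle$ and $V'=H^\perp$. By Lemma \ref{L:Levi}, the constant terms $\cC^V\phi$ give a space on $\ol{\Spin}(V')$ which satisfies the same hypotheses. So there are a block $J$ with underlying space $V'$ and some $\phi\in\pi$ such that $\cB_J^{V'}\cC^V\phi\neq0$.

Suppose that $\pi$ is not generic. Then Proposition \ref{P:CT} applies with $D=H$, and $\cC^D$ is the identity. By the second formula of \eqref{E:CT}, the function $\Xi=\cB_J^V\phi$ is nonzero. Since $\rho_1-\ell=1/2$, it follows from \eqref{E:exp} and \eqref{E:shift} that
\begin{equation}\label{E:poly1}
\prod_{\mu\in\Sigma}\big(L_{a(t)}-|t|^{1/2}\mu_1(t)\big)\,\Xi=0\qquad(t\in\R_+).
\end{equation}

Consider the isometry which is $-1$ on $J$ and is the reflection in $e_1+ce_1^*$ on $H$. It has determinant one, and we can choose $c\in F^\times$ so that its spinor norm is trivial. It then lifts to some $\gamma\in G(F)$. The element $\gamma$ centralizes the triple of $J$, so $\Xi(\gamma g)=\Xi(g)$. By the uniqueness of the lift of $A$, we have $\gamma a(t)\gamma^{-1}=a(t^{-1})$ in $\ol G$. Hence $\Xi(a(t)g)=\Xi(a(t^{-1})\gamma g)$, and \eqref{E:poly1} for $t^{-1}$ gives
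\begin{equation}\label{E:poly2}
\prod_{\mu\in\Sigma}\big(L_{a(t)}-|t|^{-1/2}\mu_1(t)^{-1}\big)\,\Xi=0.
\end{equation}

By hypothesis, the finitely many quasi-characters $|\cdot|\,\mu_1\mu_1'$ of the vector group $\R_+$ are nontrivial. Choose $t$ outside all their kernels. Then the polynomials in $L_{a(t)}$ appearing in \eqref{E:poly1} and \eqref{E:poly2} are coprime. So $\Xi=0$, a contradiction.
\end{proof}

\begin{thm}\label{T:Eis}
Let $\phi\neq0$ be a genuine automorphic form on $\ol{\Spin}_{2r+1}$ concentrated on $B$. Assume that the normalized exponents of $A$ on $\phi_B$ lie in the $W$-orbit of a quasi-character $\mu$, and that $\mu\circ\alpha^\vee\neq|\cdot|$ on $\R_+$ for every root $\alpha$. Then $\phi$ has a nonzero Whittaker coefficient.
\end{thm}
\begin{proof}
The right translates of $\phi$ span a space with nonzero Borel constant term. It has exponents in $W\mu$, taken with a sufficiently large multiplicity. Every coordinate of an element of $W\mu$ is some $\mu_i^{\pm1}$. A product of two such coordinates is either trivial or of the form $\mu\circ\alpha^\vee$, so it differs from $|\cdot|^{-1}$. Now apply Proposition \ref{P:B}.
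\end{proof}

The forms in Theorem \ref{T:02} are concentrated on $B$. Their exponents lie in $W\mu$, where $\mu$ is $a\mapsto a^\lambda$ times a unitary character. So Theorem \ref{T:02} follows.

\subsection{Type $A$}
For theta representations of general linear groups the next statement is known \cite{KP84, Cai19}. We need it for arbitrary pure spaces on $\SL_j$, so we give a proof.

\begin{prop}\label{P:A}
Let $1\leq j\leq n$. Every pure automorphic space $\pi$ on a factor $\ol{\SL}_j$ attached to long roots is generic.
\end{prop}
\begin{proof}
We use induction on $j$, and may assume that $j\geq2$. Number the coordinates $0,1,\dots,j-1$. Let $P^+$ be the parabolic subgroup whose unipotent radical has roots $\varepsilon_0-\varepsilon_i$, and let $P^-$ be its opposite. Let $N'$ be the upper triangular unipotent subgroup of $\SL_{j-1}$ in their common Levi subgroup. By Lemma \ref{L:Levi} and induction, there are a Whittaker coefficient $\mathcal W$ along $N'$ and some $\phi\in\pi$ with $\mathcal W\phi_{P^+}\neq0$.

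For $0\leq p\leq j-2$, let $R_p$ be generated by $N'$ and the root subgroups of
$$\varepsilon_i-\varepsilon_0\ \ (1\leq i\leq p),\qquad \varepsilon_0-\varepsilon_i\ \ (p+2\leq i\leq j-1).$$
Let $\Phi_p$ be the coefficient of $\phi$ along $R_p$, for the character of $\mathcal W$ extended trivially on these root subgroups. For $1\leq p\leq j-2$, Lemma \ref{L:exch} relates $\Phi_{p-1}$ and $\Phi_p$: one takes $\exp\mfr c=R_{p-1}\cap R_p$, and for $\mfr x,\mfr y$ the root spaces of $\varepsilon_0-\varepsilon_{p+1}$ and $\varepsilon_p-\varepsilon_0$. Thus $\Phi_{j-2}$ is the integral of $\Phi_0$ over the adelic root subgroups of $\varepsilon_p-\varepsilon_0$ for $1\leq p\leq j-2$, and it vanishes only if $\Phi_0$ does.

Suppose that $\pi$ is not generic. Expand $\Phi_0$ along $\varepsilon_0-\varepsilon_1$, and expand $\Phi_{j-2}$ along $\varepsilon_{j-1}-\varepsilon_0$. The nonconstant terms are Whittaker coefficients, so
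$$\Phi_0=\mathcal W\phi_{P^+}\neq0,\qquad \Phi_{j-2}=\mathcal W\phi_{P^-}\neq 0.$$
Let $a\in A_{P^+}$ act by $t$ on the root spaces of $\varepsilon_0-\varepsilon_i$, and put $c=\frac12(j-1)(1-\frac1n)$. By purity, $L_a\Phi_0=|t|^c\Phi_0$. Since $P^-$ is rationally conjugate to a standard parabolic subgroup, purity also gives $L_a\Phi_{j-2}=|t|^{-c}\Phi_{j-2}$. On the other hand, the integral formula gives $L_a\Phi_{j-2}=|t|^{c-(j-2)}\Phi_{j-2}$. Hence $2c=j-2$, that is, $n=j-1$. This contradicts $j\leq n$.
\end{proof}

\section{The wavefront set of $\Theta$}

\begin{thm}\label{T:main}
For every $n,r\geq1$ and every theta representation $\Theta$ of $\ol G$, one has $\WF(\Theta)=\{\mfr p_{r,n}\}$.
\end{thm}

By Proposition \ref{P:theta}, it suffices to find $f$ of Jordan type $\mfr p_{r,n}$ with $\cF_f(\Theta)\neq0$. We first treat the orbits with three odd parts, and then reduce to them.

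\subsection{A lemma on covers of $\SL_2$}
In this subsection $\ol{\SL}_2$ is the $m$-fold cover with $Q(\alpha^\vee)=1$, and $B$ is the upper triangular subgroup.

\begin{lm}\label{L:SL2}
Assume that $F$ is totally complex, and let $1/m<s_0<1$. Let $\xi$ be a smooth genuine function of uniform moderate growth on $\SL_2(F)\backslash\ol{\SL}_2$ such that
$$\xi_B(\alpha^\vee(t)g)=|t|^{1+s_0}\xi_B(g)\qquad(t\in\R_+).$$
Then $\xi_B=0$.
\end{lm}

We do not assume that $\xi$ is finite under the center of the enveloping algebra.

\begin{proof}
Let $\ol K$ be the preimage of the standard maximal compact subgroup. After projecting to its isotypic components, we may assume that $\xi$ is $\ol K$-finite. Let $I(s)$ be the sum of the spaces of $\ol K$-finite vectors in $I(\tau,s)$, over all $\tau$ trivial on $A$. It is normalized so that $\alpha^\vee(t)$ acts on the left by $|t|^{1+s}$. By finiteness of the class number, $\xi_B$ lies in $I(s_0)$.

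\emph{Step 1: the operator $M(s_0)\colon I(s_0)\to I(-s_0)$ is injective.} The ratio of $L$-functions in \eqref{E:GK} is $L^S(ms,\chi_\alpha)/L^S(ms+1,\chi_\alpha)$. For ${\rm Re}\,s>1/m$ it is a ratio of convergent Euler products, and the local integrals converge. So on each flat section $M(s)$ is holomorphic in this region and bounded in closed vertical strips there. The Eisenstein series is holomorphic in the same region.

It remains to see that each $M_v(s_0)$ is injective. At a complex place the cover splits, and principal series of $\SL_2(\C)$ with $0<{\rm Re}\,s<1$ are irreducible. At a finite place we use \cite[\S I.2]{KP84}: a genuine principal series of the $m$-fold cover of $\GL_2(F_v)$ is irreducible unless $\ol h_\alpha(x^m)$ acts on the inducing data by $|x|^{\pm1}$. The representation $I(\tau_v,s_0)$ is a summand of the restriction of such a principal series, and the intertwining integrals agree. The exceptional case does not occur, because $ms_0>1$. In both cases $M_v(s_0)$ is the restriction of a nonzero map out of an irreducible representation, so it is injective.

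\emph{Step 2: $M(s_0)\xi_B=0$.} Put $\eta=E(\xi_B,s_0)-\xi$. Then $\eta_B=M(s_0)\xi_B$ lies in $I(-s_0)$. The difference $\eta-\eta_B$ is rapidly decreasing on a Siegel set \cite[I.2]{MW95}. Since $s_0>0$, it follows that $\eta$ is square integrable.

Let $\varphi_s$ be the flat section with $\varphi_{-s_0}=\eta_B$. For $u\geq1$ put $\Phi_u(s)=e^{u(s^2-s_0^2)}\varphi_s$, and form the pseudo-Eisenstein series
$$\theta_u=\frac1{2\pi i}\int_{{\rm Re}\,s=2}E(\Phi_u(s),s)\,ds.$$
We normalize measures suitably, and pair sections by their restrictions to the compact picture. Unfolding and Mellin inversion give
\begin{equation}\label{E:pair}
\langle\theta_u,\eta\rangle=\langle\Phi_u(s_0),\eta_B\rangle=\|\varphi\|^2.
\end{equation}
The inner product formula \cite[II.2.1]{MW95} gives, for $\sigma>1$,
$$\|\theta_u\|^2=\frac1{2\pi i}\int_{{\rm Re}\,s=\sigma}\Big(\langle\Phi_u(s),\Phi_u(-\bar s)\rangle+\langle M(s)\Phi_u(s),\Phi_u(\bar s)\rangle\Big)\,ds.$$
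By Step 1 we may move the contour to a line with $1/m<\sigma<s_0$. On that line the integrand is bounded by a constant times
$$\exp\big(2u(\sigma^2-s_0^2)-2u({\rm Im}\,s)^2\big).$$
Hence $\|\theta_u\|\to0$ as $u\to\infty$, and \eqref{E:pair} forces $\varphi=0$. Thus $\eta_B=0$, and $\xi_B=0$ by Step 1.
\end{proof}

\subsection{Orbits with three odd parts}

\begin{prop}\label{P:three}
Let $\dim V=n'+b+1$, where $b$ is odd and $1\leq b\leq n-2$. Let $\pi$ be a pure automorphic space on $\ol{\Spin}(V)$ on which all Bessel coefficients of size $n'+2$ vanish. Then $\cF_f(\pi)\neq0$ for some $f$ of Jordan type $(n',b,1)$.
\end{prop}
\begin{proof}
We prove the following statement by induction on $b$.
\begin{enumerate}
\item[$(*)$] There are a block $J\subset V$ of size $n'$ and a block $K\subset D=J^\perp$ of size $b$ such that $\cB^D_K\cB^V_J(\pi)\neq0$.
\end{enumerate}
This suffices. Indeed $b\leq n'$, so Lemma \ref{L:comp} applies to the grading of $D$ by $h_K$ with $f_D=f_K$. It shows that $\cF_{f_J+f_K}(\pi)\neq0$.

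Let $H=\langle e_1,e_1^*\rangle$ and $V'=H^\perp$. Let $\pi'$ be the space on $\ol{\Spin}(V')$ given by the constant terms $\cC^V\phi$. It is pure by Lemma \ref{L:Levi}. By Theorem \ref{T:GGS}, its Bessel coefficients of size $n'+2$ vanish.

\emph{The case $b=1$.} Here $\dim V'=n'$. By \eqref{E:nu1}, all coordinates of the weight $\nu$ for $V'$ lie in $(0,1/2)$. So $\pi'$ is generic by Proposition \ref{P:B}. This gives a block $J$ with underlying space $V'$ and $\cB_J^{V'}\cC^V(\pi)\neq0$. By \eqref{E:CT} we get $\cB_J^V(\pi)\neq0$. Any anisotropic line $K\subset H$ now satisfies $(*)$.

\emph{The case $b\geq3$.} Then $n\geq5$, so $F$ is totally complex. By induction, there is an orthogonal decomposition
$$V'=J\oplus K'\oplus L$$
into blocks $J,K'$ of sizes $n',b-2$ and a line $L$, with the following property. For $D'=K'\oplus L$ and some $\phi\in\pi$,
$$\Xi_0:=\cB^{D'}_{K'}\cB_J^{V'}\cC^V\phi\neq0.$$
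Put $D=H\oplus D'$ and $D_1=H\oplus L$. Let $\pi_D$ be the automorphic space on $\ol{\Spin}(D)$ formed by the restrictions of the functions in $\cB_J^V(\pi)$.

Suppose that $(*)$ fails. Then all Bessel coefficients of size $b$ vanish on $\pi_D$. Consider
$$\Xi_1:=\cB^{D'}_{K'}\cC^D\cB_J^V\phi,\qquad \Xi_2:=\cC^{D_1}\cB^D_{K'}\cB_J^V\phi.$$
Proposition \ref{P:CT} for $(\pi,V,J)$, with the remark after it, expresses $\Xi_0$ and $\Xi_1$ as integrals of each other. The same proposition for $(\pi_D,D,K')$ does so for $\Xi_1$ and $\Xi_2$. Therefore $\Xi_2\neq0$.

By purity, $L_{a(t)}$ acts on $\Xi_0$ by $|t|^{\rho_1-\nu_1}$. Applying \eqref{E:shift} twice, we see that it acts on $\Xi_2$ by $|t|^c$, where
$$c=\frac{n'+b-1}2-\nu_1-\frac{n'-1}2-\frac{b-3}2=\frac32-\nu_1.$$

The space $D_1$ is isotropic of dimension three, so $\Spin(D_1)\simeq\SL_2$. Its positive coroot $\alpha^\vee$ is the coroot of a short root of $G$, and $\alpha^\vee(t)=a(t)^2$. Since $Q(\alpha^\vee)=2$, genuine functions on $\ol{\Spin}(D_1)$ are genuine functions on the $m$-fold cover of $\SL_2$, where $m=n/\gcd(n,2)$.

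Choose $g$ with $\Xi_2(g)\neq0$, and define
$$\xi(x)=\cB^D_{K'}\cB_J^V\phi(xg),\qquad x\in\ol{\Spin}(D_1).$$
This function is left invariant under rational points and has uniform moderate growth. Its constant term is $x\mapsto\Xi_2(xg)$, which is nonzero. The element $\alpha^\vee(t)$ acts on this constant term by $|t|^{1+s_0}$, where by \eqref{E:nu1}
$$s_0=2c-1=2-2\nu_1=\frac{n+1-b}{n}.$$
Since $3\leq b\leq n-2$, we have
$$\frac1m\leq\frac2n<s_0<1.$$
This contradicts Lemma \ref{L:SL2}, and $(*)$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Recall that $2r+1=2kn+d$. The group $G$ has a standard Levi subgroup with derived group $(\SL_n)^k\times\Spin_d$. Let $\mfr q$ be the partition of $d$ obtained by deleting $(n^{2k})$ from \eqref{E:p}.

We put $G_0=\Spin_d$, except when $n$ is even and $d=2n-1$. In that case we let $G_0=\SL_{n-1}$ be the derived group of the Siegel Levi subgroup of $\Spin_d$. Let $\pi_0$ be the space on $\ol G_0$ obtained from $\Theta$ by Lemma \ref{L:Levi}, with $G_1=G_0$ and $G_2$ trivial. It is pure.

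We claim that $\cF_{f_0}(\pi_0)\neq0$ for some $f_0$ which is even in $\mfr g_0$ and has Jordan type $\mfr q$ in $\so_d$. There are three cases.
\begin{itemize}
\item Suppose that $d\leq n$. Then $d\leq n'$, and by \eqref{E:nu1} all coordinates of the weight $\nu$ for $G_0$ lie in $(0,1/2)$. So $\pi_0$ is generic by Proposition \ref{P:B}, and $\mfr q=(d)$.
\item Suppose that $n$ is even and $d=2n-1$. Then $\pi_0$ is generic by Proposition \ref{P:A}. A regular nilpotent element of $\mfr{sl}_{n-1}$ has type $(n-1,n-1,1)=\mfr q$.
\item In the remaining case, $b=d-n'-1$ is odd and $1\leq b\leq n-2$. A nonzero Bessel coefficient of size $n'+2$ on $\pi_0$ would give, by Theorem \ref{T:GGS}, a nonzero coefficient of $\Theta$ with a part exceeding $n$. Proposition \ref{P:theta} excludes this. So Proposition \ref{P:three} applies.
\end{itemize}

We now adjoin the $k$ factors $\SL_n$ one at a time. Suppose that $G_2$ is the product of $G_0$ and the factors already adjoined, and that $\cF_{f_2}(\phi_{P_2})\neq0$ for some $f_2\in\mfr g_2(F)$ and $\phi\in\Theta$. Apply Lemma \ref{L:Levi} with $\cF=\cF_{f_2}$ and with $G_1$ the next factor. The resulting space on $\ol G_1$ is pure, so it is generic by Proposition \ref{P:A}. Hence we may add to $f_2$ a regular nilpotent element of $\mfr g_1$ and keep the nonvanishing.

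After $k$ steps we have a standard parabolic subgroup $P$ with Levi subgroup $M$, and an even nilpotent element $f\in\mfr m(F)$ with $\cF_f^M(\phi_P)\neq0$ for some $\phi\in\Theta$. The Jordan type of $f$ on $V$ is $(n^{2k})\cup\mfr q=\mfr p_{r,n}$. Theorem \ref{T:GGS} gives $\cF_f(\Theta)\neq0$, which completes the proof. \qed

\medskip
The partition $\mfr p_{r,n}$ is regular exactly when $n\geq2r+1$. This gives the last assertion of Theorem \ref{T:01}.

\begin{eg}
For $\Spin_9$, Theorem \ref{T:main} gives the following orbits.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
n & 1 & 2 & 3 & 4 & 5,\ 6 & 7,\ 8 & \geq 9\\
\hline
\mfr p_{4,n} & (1^9) & (2^4,1) & (3^3) & (4^2,1) & (5,3,1) & (7,1^2) & (9)\\
\hline
\end{array}
$$
The orbit $(5,3,1)$ is distinguished, so it cannot be reached from a proper Levi subgroup by Theorem \ref{T:GGS} alone. For $n=5$ the proof uses Lemma \ref{L:SL2} with $(m,s_0)=(5,3/5)$, and for $n=6$ with $(m,s_0)=(3,2/3)$.
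\end{eg}

\begin{thebibliography}{GGKPS22}

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001).

\bibitem[BFG03]{BFG03} D. Bump, S. Friedberg and D. Ginzburg, \emph{Small representations for odd orthogonal groups}, Int. Math. Res. Not. 2003, no. 25.

\bibitem[Cai19]{Cai19} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[FG17]{FG17} S. Friedberg and D. Ginzburg, \emph{Theta functions on covers of symplectic groups}, Bull. Iranian Math. Soc. 43 (2017).

\bibitem[FG18]{FG18} S. Friedberg and D. Ginzburg, \emph{Descent and theta functions for metaplectic groups}, J. Eur. Math. Soc. 20 (2018).

\bibitem[FG20]{FG20} S. Friedberg and D. Ginzburg, \emph{Classical theta lifts for higher metaplectic covering groups}, Geom. Funct. Anal. 30 (2020).

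\bibitem[GG18]{GG18} W. T. Gan and F. Gao, \emph{The Langlands--Weissman program for Brylinski--Deligne extensions}, Ast\'erisque 398 (2018).

\bibitem[Gao18]{Gao18} F. Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018).

\bibitem[GLLS]{GLLS} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering Barbasch--Vogan duality and wavefront sets of genuine representations}, arXiv:2511.14750.

\bibitem[GLT25]{GLT25} F. Gao, B. Liu and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, Sci. China Math. (2025), arXiv:2307.00573.

\bibitem[GT22]{GT22} F. Gao and W.-Y. Tsai, \emph{On the wavefront sets associated with theta representations}, Math. Z. 301 (2022).

\bibitem[GW26]{GW26} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[GRS03]{GRS03} D. Ginzburg, S. Rallis and D. Soudry, \emph{On Fourier coefficients of automorphic forms of symplectic groups}, Manuscripta Math. 111 (2003).

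\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017).

\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier 71 (2021).

\bibitem[GGKPS22]{GGKPS} D. Gourevitch, H. Gustafsson, A. Kleinschmidt, D. Persson and S. Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, Math. Z. 300 (2022).

\bibitem[JLS16]{JLS16} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016).

\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

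\bibitem[KP84]{KP84} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[MW87]{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[MW95]{MW95} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Pat15]{Pat15} S. P. Patel, \emph{A theorem of M\oe glin and Waldspurger for covering groups}, Pacific J. Math. 273 (2015).

\end{thebibliography}

\end{document}
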